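\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\m{F}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{\mathord{\sim}}
\DeclareMathOperator{\Cg}{Cg}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\begin{frontmatter}

\title{Coherence and Finite Systems of Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a coherent variety, finite presentability passes to finitely generated
subalgebras. Kowalski and Metcalfe characterized coherence by a weak form of
uniform deductive interpolation, and derived from this a fixpoint criterion for
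its failure. Short, mutually independent proofs of both theorems are given here.
They rest on one observation: a homomorphism out of a finitely presented algebra
is a solution of finitely many equations. The criterion follows by reading a
solution in a reduced power at a single coordinate, with no use of interpolants
or of compactness of consequence. This argument needs only one fixpoint, which
for the modal logic $\mathsf{K}$ and for double-Heyting algebras can be found
without forming any completion.
\end{abstract}

\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

The algebraic study of uniform interpolation grew out of Pitts' theorem for
intuitionistic logic~\cite{Pit92}. Ghilardi and Zawadowski~\cite{GZ02} connected
the property with model completions, and van Gool, Metcalfe, and
Tsinakis~\cite{vGMT17} with compact congruences. Kowalski and
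Metcalfe~\cite{KM} then proved two general theorems linking it to coherence, a
notion studied in model theory by Wheeler~\cite{Whe76}. Their
\emph{characterization} \cite[Theorem~2.3]{KM} identifies coherence with a weak
form of uniform deductive interpolation. Their \emph{criterion}
\cite[Theorem~3.1]{KM} says that, in a coherent variety, the iterates of a
decreasing monotone term stabilize whenever suitable fixpoints can be
adjoined.\footnote{Numbered references to~\cite{KM} are to the arXiv version of
March 2018.} The characterization is used or restated in~\cite{MR,MT,Met}, and
the criterion is extended to terms with parameters, by the original argument,
in~\cite{KMmodal}. We give simpler proofs of both theorems, with their
hypotheses and conclusions unchanged.

In Section~\ref{s:char}, we prove the characterization. The proof in~\cite{KM}
uses a lemma comparing two presentations for one direction, enlarges a
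presentation for the other, and relies on~\cite{vGMT17} to pass from free to
finitely presented algebras. Here all three tasks are done by
Lemma~\ref{l:system}, which only unwinds the definition of a finite
presentation. That lemma is folklore. For modules it is the familiar
correspondence between positive primitive formulas and their free realizations
(see~\cite{Pre09}), and it underlies the categorical description of finite
presentability (see~\cite{AR94}).

In Section~\ref{s:crit}, we prove the criterion, and here the saving is larger.
The arguments of~\cite{KM,KMmodal} compute an infinite uniform interpolant for
the equations $y\le x\le z$, $t(x)\approx x$, obtain a finite one from the
characterization, and compare the two by compactness of equational consequence.
We keep these equations, which are the idea of Kowalski and Metcalfe, but need
none of the three steps. Instead, we take the whole sequence
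$a,t(a),t^2(a),\dots$, modulo eventual equality, as a value for $y$, and then
look at one coordinate. Transfers of this kind between infinite and large finite
values are traditional in the theory of model companions (see,
e.g.,~\cite{ES71}); we know of no earlier proof of the criterion along these
lines.

In Section~\ref{s:can}, we recover the form of the criterion from which the
applications in~\cite{KM} are drawn. In Section~\ref{s:cases}, we show that for
several of them a product of two quotients can replace the canonical extension.
This covers all normal modal logics contained in $\mathsf{KTB}$, and removes the
hypothesis of closure under canonical extensions from the theorem of~\cite{KM}
on double-Heyting algebras.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Coherence and Uniform Deductive Interpolation}\label{s:char}

We begin by fixing terminology, and then prove the one lemma on which both
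theorems depend. Throughout, $\V$ is a variety and all tuples are finite. As
in~\cite{KM}, the signature is taken to contain a constant; if it does not, the
proofs apply unchanged once generating tuples are required to be non-empty.

Let $\F(\ov x)$ be the $\V$-free algebra on $\ov x$. An equation in $\ov x$ is
identified with a pair of elements of $\F(\ov x)$, and for a set $\Sigma$ of such
equations we put $\langle \ov x\mid\Sigma\rangle=\F(\ov x)/\Cg(\Sigma)$.
Homomorphisms from this algebra to $\m C\in\V$ correspond to solutions of
$\Sigma$ in $\m C$. We write $\Sigma\models_\V\eps$ if every solution of $\Sigma$
in a member of $\V$ satisfies $\eps(\ov x)$; equivalently, if
$\eps\in\Cg(\Sigma)$. An algebra is \emph{finitely presented} if it is isomorphic
to some $\langle \ov x\mid\Sigma\rangle$ with $\Sigma$ finite, and $\V$ is
\emph{coherent} if this property is inherited by finitely generated subalgebras.

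A congruence is \emph{compact} if it is finitely generated. The \emph{compact
lifting} of a homomorphism $h\colon\m A\to\m B$ sends each compact congruence
$\Phi$ on $\m A$ to the compact congruence $\Cg(h[\Phi])$ on $\m B$. Since
$\Cg(h[\Phi])\subseteq\Theta$ if and only if $\Phi\subseteq h^{-1}(\Theta)$, a
right adjoint is a map assigning to each compact $\Theta$ the largest compact
congruence below $h^{-1}(\Theta)$. Every congruence is the union of the compact
ones below it, so the adjoint exists exactly when $h^{-1}(\Theta)$ is compact
for all compact $\Theta$.

Finally, $(\m S,\ov s)\to(\m C,\ov c)$ means that some homomorphism from $\m S$
to $\m C$ takes the tuple $\ov s$ to the tuple $\ov c$.

\begin{Lemma}\label{l:system}
For each tuple $\ov s$ in a finitely presented $\m S\in\V$, there is a finite set
of equations $\Gamma(\ov u,\ov y)$ such that, for all $\m C\in\V$ and $\ov c$ in
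$\m C$,
\[
(\m S,\ov s)\to(\m C,\ov c)
\iff
\Gamma(\ov u,\ov c)\text{ has a solution in }\m C.
\]
\end{Lemma}

\begin{proof}
Write $\m S=\langle\ov u\mid R\rangle$ with $R$ finite, and write each $s_i$ as a
term $r_i(\ov u)$. Homomorphisms out of $\m S$ are solutions of $R$, so let
$\Gamma$ consist of $R$ and the equations $y_i\approx r_i(\ov u)$.
\end{proof}

We call such a $\Gamma$ a \emph{system for} $(\m S,\ov s)$.

\begin{Theorem}[{\cite[Theorem~2.3]{KM}}]\label{t:char}
Each of the following conditions is equivalent to the coherence of $\V$.
\begin{enumerate}
\item[(1)] For each finite set of equations $\Sigma(\ov x,\ov y)$, some finite
set of equations $\Pi(\ov y)$ satisfies
$\Sigma\models_\V\eps\iff\Pi\models_\V\eps$ for all $\eps(\ov y)$.
\item[(2)] For all $\ov x,\ov y$, compact congruences on $\F(\ov x,\ov y)$
restrict to compact congruences on $\F(\ov y)$.
\item[(3)] Every inclusion $\F(\ov y)\to\F(\ov x,\ov y)$ has a compact lifting
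with a right adjoint.
\item[(4)] Every homomorphism between finitely presented members of $\V$ has a
compact lifting with a right adjoint.
\end{enumerate}
\end{Theorem}

\begin{proof}
By the remarks preceding the lemma, (1), (2), and (3) are restatements of one
another, and (3) is a special case of (4).

\emph{(1) implies coherence.} Let $\ov s$ be a tuple in a finitely presented
$\m B$, and let $\Gamma$ be a system for $(\m B,\ov s)$. Then
$\Gamma\models_\V\eps(\ov y)$ says that all homomorphic images of $\ov s$ satisfy
$\eps$, that is, that $\ov s$ does. Hence the finite set $\Pi$ that (1) provides
for $\Gamma$ presents the subalgebra generated by $\ov s$.

\emph{Coherence implies (4).} Let $h\colon\m A\to\m B$ be a homomorphism between
finitely presented algebras, let $\Theta$ be a compact congruence on $\m B$, and
put $\Psi=h^{-1}(\Theta)$. Then $\m A/\Psi$ embeds into the finitely presented
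algebra $\m B/\Theta$, and so is finitely presented by coherence. Let $\ov a$
generate $\m A$, and let $\Gamma$ be a system for $(\m A/\Psi,\ov a/\Psi)$. The
identity map shows that $\Gamma(\ov d,\ov a)$ holds modulo $\Psi$ for some
$\ov d$ in $\m A$. Being finite, it holds modulo some compact
$\Phi\subseteq\Psi$, whence
\[
(\m A/\Psi,\ov a/\Psi)\to(\m A/\Phi,\ov a/\Phi).
\]
As $\ov a$ generates $\m A$, this homomorphism takes $a/\Psi$ to $a/\Phi$ for
every $a\in A$. So $\Psi\subseteq\Phi$, and $\Psi=\Phi$ is compact.
\end{proof}

Written out, the pairs $\Gamma(\ov d,\ov a)$ are the relations of the classical
Tietze change of generators, which also appear in \cite[Lemma~2.2]{KM} and
\cite[Lemma~3.9]{vGMT17}. The simplification is that the defining property of
$\Gamma$ shows at once that they suffice, whether or not $\m A$ is free, and
yields the converse implication as well.

\emph{Right uniform deductive interpolation} is condition (1) with $\eps$ allowed
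to contain also variables outside $\ov x,\ov y$. It therefore fails in every
variety that is not coherent.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Fixpoint Criterion}\label{s:crit}

We now derive the criterion directly from Lemma~\ref{l:system}, making no use of
Theorem~\ref{t:char}.

In this section and the next, $\V$ has a term-definable meet-semilattice reduct,
so that inequalities are equations. A term $t(x)$ is \emph{decreasing} if
$\V\models t(x)\le x$, and \emph{monotone} if it preserves the order in each
member of $\V$. Its $k$-th iterate is written $t^k$, with $t^0(x)=x$, and $t$ is
\emph{$n$-potent} in $\V$ if $\V\models t^{n+1}(x)\approx t^n(x)$.

For $\m C\in\V$, let $\m C^*\in\V$ be the quotient of $\m C^\N$ that identifies
two sequences when they agree from some point on. We regard $\m C$ as a
subalgebra of $\m C^*$ via the constant sequences.

\begin{Theorem}[{\cite[Theorem~3.1]{KM}}]\label{t:crit}
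Let $t$ be a decreasing monotone term with the following property.
\begin{enumerate}
\item[(FE)] Whenever $\m A\in\V$ is finitely generated and $a\in A$, there is an
extension $\m B\in\V$ of $\m A$ in which $\bigwedge_{k\in\N}t^k(a)$ exists and is
a fixpoint of $t$.
\end{enumerate}
If $\V$ is coherent, then $t$ is $n$-potent in $\V$ for some $n\in\N$.
\end{Theorem}

\begin{proof}
Let $\m C$ be $\V$-free on one generator $a$, and let $b\in C^*$ be the class of
the decreasing sequence $(t^n(a))_{n\in\N}$. Then $b\le t^k(a)$ for every $k$. So
by (FE), the subalgebra $\m A$ of $\m C^*$ generated by $a$ and $b$ has an
extension $\m B\in\V$ with an element $p$ such that
\begin{equation}\tag{$*$}\label{e:between}
b\le p\le a\quad\text{and}\quad t(p)=p.
\end{equation}
Let $\m S$ be the subalgebra generated by $y$ and $z$ in
\[
\m P=\langle x,y,z\mid y\le x,\ x\le z,\ t(x)\approx x\rangle.
\]
By~\eqref{e:between}, there is a homomorphism $\m P\to\m B$ taking $x,y,z$ to
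$p,b,a$. It maps $\m S$ into $\m A$, so
\[
(\m S,y,z)\to(\m C^*,b,a).
\]
By coherence, $\m S$ is finitely presented, so Lemma~\ref{l:system} expresses
this as the solvability in $\m C^*$ of a finite system $\Gamma(\ov u,b,a)$.
Sequences representing a solution satisfy each of these finitely many equations
from some point on, and hence satisfy all of them at some coordinate $n$. Thus
$\Gamma(\ov u,t^n(a),a)$ has a solution in $\m C$; that is,
\[
(\m S,y,z)\to(\m C,t^n(a),a).
\]
But $y\le x=t^{n+1}(x)\le t^{n+1}(z)$ in $\m P$. So $y\le t^{n+1}(z)$ in $\m S$,
and therefore $t^n(a)\le t^{n+1}(a)$ in $\m C$. Since $t$ is decreasing, equality
holds, and since $a$ is a free generator, $t$ is $n$-potent in $\V$.
\end{proof}

Parameters cause no difficulty. For a term $t(x,\ov w)$, add $\ov w$ to the
generators of $\m C$, $\m A$, $\m P$, and $\m S$, and to each displayed tuple;
the same proof then gives, up to order duality, the criterion of~\cite{KMmodal}.

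The proof used (FE) only to obtain~\eqref{e:between}, and the freeness of $\m C$
only in its last clause. Hence it also establishes the following.

\begin{Corollary}\label{c:local}
Let $t$ be a decreasing monotone term, and let $\m C\in\V$ and $a\in C$ satisfy
$t^{n+1}(a)\ne t^n(a)$ for all $n$. Let $b\in C^*$ be the class of
$(t^n(a))_{n\in\N}$. If the subalgebra of $\m C^*$ generated by $a$ and $b$ has an
extension in $\V$ with a fixpoint of $t$ between $b$ and $a$, then $\V$ is not
coherent.
\end{Corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Canonical Extensions}\label{s:can}

The applications in~\cite{KM} obtain (FE) from canonical extensions. For
completeness, we carry out this step from the definitions. The argument is that
of \cite[Lemmas~4.9 and~4.10]{KM}, a form of Esakia's lemma~\cite{Esa74}.

The canonical extension $\m A^\sigma$ of $\m A$ (see~\cite{GH01,KM}) is an
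extension of $\m A$ whose order is a complete lattice. It is \emph{compact}: if
$X\cup\{d\}\subseteq A$ and $\bigwedge X\le d$ in $\m A^\sigma$, then
$\bigwedge X_0\le d$ for some finite $X_0\subseteq X$. Meets of subsets of $A$ are
called \emph{closed}, and joins \emph{open}. For $f\colon A\to A$ and
$x\in A^\sigma$, the element $f^\sigma(x)$ is the join of all the meets
\[
\bigwedge\{f(d)\mid d\in A,\ p\le d\le q\}
\]
with $p$ closed, $q$ open, and $p\le x\le q$. A term $t(x)$ is \emph{expanding}
if $(t^{\m A})^\sigma\le t^{\m A^\sigma}$ for all $\m A\in\V$.

\begin{Theorem}[{\cite[Theorem~5.1]{KM}}]
If $\V$ is coherent and closed under canonical extensions, then each decreasing,
monotone, expanding term $t(x)$ is $n$-potent in $\V$ for some $n\in\N$.
\end{Theorem}

\begin{proof}
Given $\m A\in\V$ and $a\in A$, put $p=\bigwedge_k t^k(a)$ in $\m A^\sigma\in\V$.
If $p\le d\in A$, then compactness gives $t^k(a)\le d$ for some $k$, so
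$p\le t^{k+1}(a)\le t(d)$. As $p$ is closed and $a$ is open,
\[
p\le\bigwedge\{t(d)\mid d\in A,\ p\le d\le a\}
\le(t^{\m A})^\sigma(p)\le t^{\m A^\sigma}(p)\le p.
\]
So (FE) holds, and Theorem~\ref{t:crit} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Case Studies}\label{s:cases}

The fixpoint in Corollary~\ref{c:local} need not be an infinite meet. In the two
families considered here, it is just the element $\langle0,1\rangle$ of a direct
product. We write $u\equiv_w v$ for $u\land w=v\land w$.

\begin{Proposition}\label{p:product}
Let $\V$ be a coherent variety with a bounded distributive lattice reduct, a
decreasing monotone term $t$ satisfying $t(1)\approx1$, and a unary term $\lnot$
satisfying $x\land\lnot x\approx0$. Let $\W$ be a subvariety in whose members,
for all elements $u,v,w$,
\begin{enumerate}
\item[(i)] $u\le t(v)$ implies $\lnot u\lor v=1$;
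\item[(ii)] $u\lor t(v)=1$ implies $t(u)\lor v=1$;
\item[(iii)] each basic operation takes $\equiv_w$-related arguments to
$\equiv_{t(w)}$-related values.
\end{enumerate}
Then $t$ is $n$-potent in $\W$ for some $n\in\N$.
\end{Proposition}

\begin{proof}
Suppose not. Let $\m C$ be $\W$-free on one generator $a$, take $b$ as in
Corollary~\ref{c:local}, and let $\m A\in\W$ be the subalgebra of $\m C^*$
generated by $a$ and $b$. For each $w\in A$, the relations $\equiv_{t^k(w)}$
increase with $k$, and their union $\Theta_w$ is a congruence by (iii). Since
$b\le t^{2k+1}(a)$, condition (i) gives $\lnot b\lor t^{2k}(a)=1$, and $k$
applications of (ii) give
\[
t^k(\lnot b)\lor t^k(a)=1\quad\text{for all }k\in\N.
\]
By distributivity, $\Theta_{\lnot b}\cap\Theta_a$ is the identity relation, so
$\m A$ embeds into $\m A/\Theta_{\lnot b}\times\m A/\Theta_a$. Now $b$ becomes $0$
in the first factor and $a$ becomes $1$ in the second. Hence the fixpoint
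$\langle0,1\rangle$ lies between $b$ and $a$, contradicting
Corollary~\ref{c:local}.
\end{proof}

In both applications below, (iii) is the standard fact that filters closed under
$t$ determine congruences; we include the short verifications.

\subsection{Varieties of modal algebras}

Let $t(x)=\boxdot x=x\land\Box x$, and call a modal algebra \emph{symmetric} if it
satisfies $x\le\Box\Diamond x$. Condition (i) holds because $t$ is decreasing.
Condition (iii) holds because $\equiv_w$ is a Boolean congruence and
$\Box u\land\Box w=\Box(u\land w)$. In a symmetric algebra $\Diamond$ is left
adjoint to $\Box$, so
\[
u\lor\Box v=1\iff\Diamond\lnot u\le v\iff\Box u\lor v=1,
\]
and (ii) follows. Taking for $\W$ the symmetric members of $\V$, we obtain:

\begin{Corollary}
For each coherent variety of modal algebras there is an $n\in\N$ such that its
symmetric members satisfy $\boxdot^{n+1}x\approx\boxdot^n x$.
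\end{Corollary}

The algebra of all subsets of $\Z$, with $j$ accessible from $i$ when
$|i-j|\le1$, is symmetric and validates $\mathsf{KTB}$, and in it
$\boxdot^n[0,\infty)=[n,\infty)$. So no variety of modal algebras containing this
algebra is coherent. In particular, coherence and right uniform deductive
interpolation fail for every normal modal logic contained in $\mathsf{KTB}$,
canonical or not. For $\mathsf{K}$, $\mathsf{KT}$, and the other canonical logics
in this range, the result is due to~\cite{KM}, and for the strongly Kripke
complete ones to~\cite{KMmodal}. The latter paper points out that the failure of
uniform deductive interpolation for $\mathsf{K}$ is implicit in~\cite{GLW06}.

\subsection{Varieties of double-Heyting algebras}

A double-Heyting algebra is a Heyting algebra with a further operation $-$ such
that $u-v\le w$ if and only if $u\le v\lor w$. Put $\lnot x=x\to0$,
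$\dn x=1-x$, and $t(x)=\lnot\dn x$. This term is monotone and fixes $1$, and it is
decreasing because $x\lor\dn x=1$.

For (i), $u\le\lnot\dn v$ gives $\dn v\le\lnot u$, that is, $\lnot u\lor v=1$. For
(ii), $u\lor t(v)=1$ is equivalent to $\dn u\land\dn v=0$, which is symmetric in
$u$ and $v$. For (iii), the Heyting operations preserve $\equiv_w$. Dually, $-$
preserves the relation $u\lor\dn w=v\lor\dn w$. This relation contains $\equiv_w$
because $w\lor\dn w=1$, and is contained in $\equiv_{t(w)}$ because
$t(w)\land\dn w=0$. So Proposition~\ref{p:product} applies with $\W=\V$.

\begin{Corollary}
In each coherent variety of double-Heyting algebras, the term $\lnot\dn x$ is
$n$-potent for some $n\in\N$.
\end{Corollary}

By a theorem of Taylor~\cite{Tay16}, the varieties of double-Heyting algebras
with this last property are exactly the discriminator varieties. Thus every
coherent variety of double-Heyting algebras is a discriminator variety, which was
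proved in \cite[Theorem~5.6]{KM} for varieties closed under canonical extensions.

Finally, order $\Z$ by placing each even integer below its two neighbours. In the
double-Heyting algebra of up-sets of this poset, $t^n$ takes $\{1,2,\dots\}$ to
$\{2n+1,2n+2,\dots\}$. This recovers the result of~\cite{KM} that the variety of
all double-Heyting algebras is not coherent.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
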